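\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\MMS}{\textsf{MMS}}

\title{Improved Maximin Share Guarantees under a Cardinality Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximin share (\MMS) for $n$ agents with additive valuations when nobody may receive more than $c$ items. Without such a cap, a $\frac34$-approximation for goods has been known since 2018. With it, the best known guarantees are $\frac{2n}{3n-1}$ for goods and $\frac{3n-1}{2n}$ for chores, which tend to $\frac23$ and $\frac32$. We break both barriers. For every $n$ and $c$, there is a $\frac34$-\MMS{} allocation of goods and a $\frac43$-\MMS{} allocation of chores. Both factors can be attained up to $\varepsilon$ in time polynomial in the input size and $1/\varepsilon$.
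\end{abstract}

\section{Introduction}

Dividing indivisible items among people who value them differently is a basic problem in economics and computer science. In many applications a bundle cannot be arbitrarily large: a student can attend only so many courses, and a referee can read only so many papers. We consider the simplest model of such a limit. There are $n$ agents with additive valuations and $m$ items, and each agent may receive at most $c$ items. The case $m=nc$ asks for bundles of equal size. The items are of one of two kinds:
\begin{itemize}
\item \textbf{Goods}, for which an agent wants a bundle of high value.
\item \textbf{Chores}, for which an agent wants a bundle of low cost.
\end{itemize}

Our benchmark is the \emph{maximin share} of Budish~\cite{Bud}. An agent splits the items into $n$ bundles that respect the cap and keeps the one she likes least. Her share is the best outcome she can secure in this way. Even without a cap, it may be impossible to give all agents their shares~\cite{KPW}, so one looks for approximations.

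For goods without a cap, the guarantee has risen from $\frac23$~\cite{KPW} to $\frac34$~\cite{GHSSY,GT}, then to $\frac34+\frac3{3836}$~\cite{AG}, $\frac{10}{13}$~\cite{HKSS} and $\frac79$~\cite{HZ}. These algorithms keep adding small goods to a bag until somebody is satisfied, which a cap forbids. This raises the question: \emph{can the $\frac23$ barrier be broken when bundle sizes are capped?}

Biswas and Barman~\cite{BB} gave a $\frac13$-approximation under cardinality constraints. For a single cap, Hummel and Hetland~\cite{HH} obtained $\frac23$ for goods and $\frac32$ for chores. Kinoshita and Igarashi~\cite{KI} sharpened these factors by terms that vanish as $n$ grows, and also allowed lower quotas.

We answer the question by proving a guarantee of $\frac34$ for goods, and we prove a guarantee of $\frac43$ for chores. Both are strictly better than the previous bounds for every $n\ge4$ (see Table~\ref{tab:results}).

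\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
 & Goods & Chores\\
\midrule
Biswas and Barman~\cite{BB} & $1/3$ & --\\
Hummel and Hetland~\cite{HH} & $2/3$ & $3/2$\\
Kinoshita and Igarashi~\cite{KI} & $2n/(3n-1)$ & $(3n-1)/(2n)$\\
This paper & $3/4$ & $4/3$\\
\bottomrule
\end{tabular}
\caption{\MMS{} guarantees when every bundle has at most $c$ items.}
\label{tab:results}
\end{table}

\subsection{Further Related Work}

For \emph{chores without a cap}, the factor $\frac43$ of Barman and Krishnamurthy~\cite{BK} was improved to $\frac{11}{9}$~\cite{HL} and then to $\frac{13}{11}$~\cite{HS}. For \emph{sufficiently many agents}, factors arbitrarily close to $1$ were recently obtained in the unconstrained model~\cite{FG,LLTWZ}. Our bounds hold for every number of agents.

On the \emph{negative side}, no factor above $\frac{20}{21}$ is possible for goods~\cite{EG}. This applies to our model too, by taking $c=m$.

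For \emph{richer constraints} the guarantees are weaker. If the items fall into several categories with separate caps, the factors of~\cite{HH,KI} tend to $\frac12$ for goods and $2$ for chores. Hereditary set systems are studied in~\cite{LV,Hum}. We do not improve the bounds for these models or for lower quotas.

\section{Basic Notations}\label{sec:prelim}

An instance consists of $n$ agents, a set $M$ of $m$ items, and a cap $c$ with $m\le nc$. Agent $i$ has an additive function $v_i:2^M\to\mathbb R_{\ge0}$, which gives values for goods and costs for chores. Let $\Pi$ be the set of partitions of $M$ into $n$ bundles of at most $c$ items each. The maximin share of agent $i$ is
\[
\Psi_i=\max_{P\in\Pi}\min_j v_i(P_j)\quad\text{for goods},\qquad
\Psi_i=\min_{P\in\Pi}\max_j v_i(P_j)\quad\text{for chores}.
\]

\begin{definition}
An allocation $(X_1,\dots,X_n)\in\Pi$ is $\alpha$-\MMS{} if every agent $i$ has $v_i(X_i)\ge\alpha\Psi_i$ in the case of goods, or $v_i(X_i)\le\alpha\Psi_i$ in the case of chores.
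\end{definition}

An instance is \emph{ordered} if its items can be listed as $g_1,\dots,g_m$ so that $v_i(g_1)\ge\dots\ge v_i(g_m)$ for all $i$. The following reduction is standard~\cite{BL,BK,HH}.

\begin{lemma}\label{lem:ordered}
It suffices to consider ordered instances with $m=nc$ and $c\ge3$. The reduction takes polynomial time.
\end{lemma}
\begin{proof}
We may take $c\le m$. Adding $nc-m$ items of value zero changes no share, and they can be dropped at the end. Next, pass to the instance in which $g_r$ is worth to each agent her $r$-th largest value. Again no share changes.

Suppose we have an allocation of this ordered instance. For goods, let the owners of $g_1,g_2,\dots$ pick in turn their most valuable remaining item in the original instance. For chores, let the owners of $g_m,g_{m-1},\dots$ pick their cheapest remaining item. The pick made for $g_r$ is at least as good for its owner as $g_r$, and bundle sizes are preserved.

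If $c=1$, every allocation is $1$-\MMS. If $c=2$ and a partition does not pair $g_1$ with $g_{2n}$, exchanging partners so that it does produces two sums that lie between the two old sums. By induction, the pairs $\{g_j,g_{2n+1-j}\}$ form an optimal partition for every agent, so they give a $1$-\MMS{} allocation.
\end{proof}

\subsection{Algorithm Structure and Notation}

Our algorithms take a threshold $\mu_i\ge0$ for each agent. Agent $i$ \emph{accepts} a bundle $B$ of goods if $v_i(B)\ge\frac34\mu_i$, and a bundle $B$ of chores if $v_i(B)\le\frac43\mu_i$. Otherwise she \emph{rejects} it. Her threshold is \emph{safe} if $\mu_i\le\Psi_i$ for goods, or $\mu_i\ge\Psi_i$ for chores.

The algorithms work in rounds. In a round, $k$ denotes the number of remaining agents, and $U=\{u_1,\dots,u_{kc}\}$ lists the remaining items in the common order. The words \emph{before} and \emph{after} refer to this order. Each allocated bundle has exactly $c$ items and goes to a remaining agent who accepts it, who then leaves. A run ends when all agents have left, or when it gets \emph{stuck} because no bundle on offer is accepted.

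\section{Highlights of Techniques}

\subsection{Algorithmic Overview}

Every bundle we allocate consists of at most three \emph{seeds} and a \emph{window} of consecutive remaining items. For goods, we slide the window as far toward the cheap end as some agent allows. For chores, we slide it the other way. Our main results are the following.

\begin{theorem}\label{thm:goods}
Every instance with goods and a cap has a $\frac34$-\MMS{} allocation.
\end{theorem}

\begin{theorem}\label{thm:chores}
Every instance with chores and a cap has a $\frac43$-\MMS{} allocation.
\end{theorem}

\subsection{Techniques}

We build on two ideas that Heidari, Kaviani, Seddighin and Shahrezaei~\cite{HKSS} introduced for the unconstrained problem. The first is a \emph{dynamic reduction}, whose last item is pushed as far along the order as possible. The second is \emph{calibration}, a modification of one agent's valuation that is used only in the analysis. Together they let us remove the cap from the analysis.

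\begin{itemize}
\item \textbf{Dynamic windows.} We move a whole window where~\cite{HKSS} moves one item. An allocated window then lies entirely on one side of every item that is left behind.

\item \textbf{Calibration at an anchor.} If a run gets stuck, we pick one leftover item, the \emph{anchor}, and measure all values relative to it. For goods, a window after the anchor then has calibrated value zero. A window before it can be bounded by the bundles that were rejected. What remains to be proved no longer involves bundle sizes.

\item \textbf{Competing reductions.} For goods, a one-seed bundle and a two-seed bundle compete for the cheaper window. Whichever wins, the rejection of the other limits the value that its window can consume.
\end{itemize}

Several other ingredients come from earlier work. The seed sets for goods are the classical pigeonhole reductions~\cite{GHSSY,GT}. Hummel and Hetland~\cite{HH} padded such reductions with the cheapest items and filled bags by exchanges. The certificates that we maintain are inspired by the private witness allocations of Huang and Lu~\cite{HL} and Huang and Zhou~\cite{HZ}; the latter also distinguish solid from fluid items. Our search for thresholds follows~\cite{HZ}.

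\subsection{Organization of the Paper}

Section~\ref{sec:reductions} defines the bundles we use, and Section~\ref{sec:calibration} develops the calibration for goods. Sections~\ref{sec:goods} and~\ref{sec:chores} analyze the two algorithms. Section~\ref{sec:together} derives the main theorems and their algorithmic version.

\section{Reductions}\label{sec:reductions}

Write $W(p,\ell)=\{u_p,\dots,u_{p+\ell-1}\}$ for the window of length $\ell$ that starts at position $p$. We use four patterns:
\begin{align*}
T&=\{u_{2k-1},u_{2k},u_{2k+1}\}\cup W(kc-c+4,\,c-3),\\
A_p&=\{u_1\}\cup W(p,c-1), && 2\le p\le kc-c+2,\\
D_p&=\{u_k,u_{k+1}\}\cup W(p,c-2), && 2k+1\le p\le kc-c+3,\\
E_p&=\{u_1,u_{2k}\}\cup W(p,c-2), && 2k+1\le p\le kc-c+3.
\end{align*}
Since $c\ge3$, each bundle has exactly $c$ distinct items. The window of $T$ consists of the last $c-3$ items. We call $p$ the \emph{dynamic index}. A bundle whose index is out of range does not exist, and nobody accepts it. The following fact is immediate.

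\begin{observation}\label{obs:side}
Let $g^*$ be a remaining item that is not in the bundle allocated in the current round. Then the window of that bundle lies entirely before $g^*$ or entirely after $g^*$. The window of $T$ lies after $g^*$.
\end{observation}

\section{Calibration}\label{sec:calibration}

This section concerns goods. Fix an agent with valuation $v$ and safe threshold $1$, and fix an item $g^*$, the anchor.

\begin{definition}
Let $\theta=v(g^*)$. The \emph{calibrated valuation} is the additive function with $e(g)=\max\{v(g)-\theta,0\}$. The calibrated share and target are
\[
s=1-c\theta,\qquad \delta=\tfrac34-c\theta=s-\tfrac14 .
\]
\end{definition}

The function $e$ respects the common order, and it vanishes on $g^*$ and on all later items. Also, $\delta\le\frac34$.

\begin{observation}\label{obs:reject}
A bundle $B$ of $c$ items satisfies $e(B)\ge v(B)-c\theta$, with equality if no item of $B$ comes after $g^*$. Hence, if the agent rejects $B$ and no item of $B$ comes after $g^*$, then $e(B)<\delta$.
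\end{observation}

Our algorithm will label each remaining item as \emph{solid} or \emph{loose}. We place the solid items in bins. The \emph{load} of a bin $P$ is $e(P)$, and its \emph{shortfall} is $\max\{s-e(P),0\}$.

\begin{definition}
A \emph{certificate} is a partition of the solid items into $k$ bins, of arbitrary sizes and possibly empty, whose total shortfall is at most the total calibrated value of the loose items.
\end{definition}

Adding an item to a bin never increases its shortfall. Lowering a load by $x$ increases the shortfall by at most $x$. We need two more facts about bins.

\begin{lemma}\label{lem:pigeon}
Let $k\ge2$, $t\in\{1,2,3\}$ and $j=(t-1)k+1$. Suppose the solid items include $u_1,\dots,u_j$ and are partitioned into $k$ bins. Then the solid items outside $J=\{u_{j-t+1},\dots,u_j\}$ can be partitioned into $k-1$ bins with no larger total shortfall.
\end{lemma}
\begin{proof}
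Some bin $P$ contains $t$ of the items $u_1,\dots,u_j$. Exchange each item of $J\setminus P$ with a different one of these $t$ items that is not in $J$. The latter items come before $J$, so no other bin loses load. Now $J\subseteq P$. Delete $P$, and add the items of $P\setminus J$ to the other bins arbitrarily.
\end{proof}

For the current round, write
\[
y=e(u_1),\qquad \sigma=e(u_k)+e(u_{k+1}).
\]

\begin{lemma}\label{lem:light}
Suppose that $k$ bins hold at most $2k$ items of $U$, or that $k-1\ge1$ bins hold at most $2k-2$ items of $U\setminus\{u_1\}$. Then some bin has load at most $\max\{y,\sigma\}$.
\end{lemma}
\begin{proof}
A bin with at most one item has load at most $y$. If there is no such bin, every bin has exactly two items. In both cases there are more bins than placed items from $\{u_1,\dots,u_{k-1}\}$. So some bin consists of two items at positions $k$ or later, and its load is at most $\sigma$.
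\end{proof}

\section{A $\frac34$-\MMS{} Algorithm for Goods}\label{sec:goods}

Algorithm~\ref{alg:goods} tries the bundle $T$ whenever more than $2k$ items are solid. Otherwise it lets $A_p$ and $D_p$ compete, and a tie goes to $A_p$.

\begin{algorithm}[h]
\caption{Goods}\label{alg:goods}
\begin{algorithmic}[1]
\State Label every item solid
\While{$k\ge1$}
  \If{more than $2k$ items are solid}
    \If{some remaining agent accepts $T$}
      \State Allocate $T$ to such an agent
    \Else
      \State Label $u_{2k+1},\dots,u_{kc}$ loose
    \EndIf
  \ElsIf{no remaining agent accepts any $A_p$ or $D_p$ with $p\ge2k+1$}
    \State Stop: the run is stuck
  \Else
    \State $p\gets$ the largest index such that some remaining agent accepts $A_p$ or $D_p$
    \If{some remaining agent accepts $A_p$}
      \State Allocate $A_p$ to such an agent
    \Else
      \State Allocate $D_p$ to an agent who accepts it
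    \EndIf
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{observation}\label{obs:solid}
In every round, the solid items form a prefix of $U$ of length at least $2k$. Every loose item is worth less than $\mu_i/4$ to every remaining agent $i$.
\end{observation}
\begin{proof}
Allocating $T$ leaves the first $2k-2$ solid items in place. The bundles $A_p$ and $D_p$ are allocated only when exactly $2k$ items are solid, and they contain one and two of them, respectively. Items become loose only when all remaining agents reject $T$, and then $3v_i(u_{2k+1})\le v_i(T)<\frac34\mu_i$.
\end{proof}

A relabelling round leaves exactly $2k$ solid items, so a run has at most $2n$ rounds.

Suppose, for contradiction, that the run gets stuck while an agent with a safe threshold remains. Her threshold is positive, since otherwise she would accept $D_{2k+1}$. Scale her valuation $v$ so that the threshold is $1$. In the stuck round, choose the anchor
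\[
g^*=\begin{cases}u_{2k+c-1}&\text{if }k\ge2,\\ u_c&\text{if }k=1.\end{cases}
\]
This item exists, because $kc-(2k+c-1)=(k-1)(c-2)-1\ge0$ when $k\ge2$. We use the calibration at $g^*$ for the whole run.

Both the agent and the anchor remain throughout. Hence every allocation takes place with $k\ge2$, and Observation~\ref{obs:side} applies to it. By Observation~\ref{obs:solid}, every loose item $g$ has $e(g)<\frac14$.

At the start, the agent's maximin partition is a certificate. Indeed, each of its bundles has $c$ items and value at least $1$, so its load is at least $s$. We now show that every round preserves the existence of a certificate.

\subsection{Relabelling, and Windows after the Anchor}

\begin{lemma}\label{lem:after}
A certificate continues to exist after a relabelling round, and after any round whose allocated window lies after $g^*$.
\end{lemma}
\begin{proof}
When an item $g$ becomes loose, remove it from its bin. The total shortfall grows by at most $e(g)$, and the calibrated value of the loose items grows by exactly $e(g)$.

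If the window lies after $g^*$, its items have calibrated value zero. Deleting them changes neither the loads nor the calibrated value of the loose items. The seeds of $A_p$, $D_p$ and $T$ are solid, and they form the set $J$ of Lemma~\ref{lem:pigeon} for $t=1$, $2$ and $3$, respectively. That lemma gives the new certificate.
\end{proof}

In particular, Lemma~\ref{lem:after} covers every round that allocates $T$.

\subsection{Windows before the Anchor}

In the remaining rounds, the solid items are exactly $u_1,\dots,u_{2k}$, and the allocated window is loose. Let $\omega$ be the calibrated value of this window. We must remove the seeds and one bin so that the total shortfall drops by at least $\omega$.

\begin{lemma}\label{lem:A}
A certificate continues to exist after a round that allocates $A_p$ with its window before $g^*$.
\end{lemma}
\begin{proof}
The anchor is at position $p+c-1$ or later. Hence $A_{p+1}$ and $D_{p+1}$ exist and contain no item after $g^*$. The agent rejects both, by the choice of $p$. By Observation~\ref{obs:reject},
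\[
y+e(W(p+1,c-1))<\delta,\qquad \sigma+e(W(p+1,c-2))<\delta .
\]
We have $\omega=e(u_p)+e(W(p+1,c-2))$ and $e(u_p)<\frac14$. Therefore
\begin{equation}\label{eq:A}
\omega<s-\max\{y,\sigma\}.
\end{equation}

Delete the bin that contains $u_1$, and let $r$ be the total calibrated value of its other items. This removes a shortfall of at least $s-y-r$.

Insert those other items into the remaining $k-1$ bins, one at a time. Before each insertion, these bins hold at most $2k-2$ items, none of which is $u_1$. By Lemma~\ref{lem:light} and~\eqref{eq:A}, one of them has shortfall greater than $\omega$. We insert the item there.

If some inserted item has calibrated value greater than the shortfall of its new bin, that insertion alone lowers the total shortfall by more than $\omega$, and no other step raises it. Otherwise the insertions lower the total by exactly $r$. The overall drop is then at least $(s-y-r)+r=s-y>\omega$.
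\end{proof}

\begin{lemma}\label{lem:D}
A certificate continues to exist after a round that allocates $D_p$ with its window before $g^*$.
\end{lemma}
\begin{proof}
The anchor is at position $p+c-2$ or later. Hence $A_p$ and $D_{p+1}$ exist and contain no item after $g^*$. The agent rejects $A_p$ because ties go to $A_p$, and she rejects $D_{p+1}$ by the choice of $p$. Observation~\ref{obs:reject} and $e(u_p)<\frac14$ give
\begin{equation}\label{eq:D}
s-y>\omega+\tfrac14,\qquad \sigma<\tfrac34,\qquad s-\sigma>\omega .
\end{equation}

Choose a bin $P$ that contains none of $u_1,\dots,u_{k-1}$. Let $Q$ consist of its first two items, or of all its items if it has fewer than two. Put $q=e(Q)$ and $r=e(P\setminus Q)$. Any of the seeds $u_k,u_{k+1}$ that lies in $P$ lies in $Q$. We proceed in three steps.

\begin{enumerate}
\item Delete $P$. This removes a shortfall of at least $\max\{s-q-r,0\}$.

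\item Remove the seeds that lie in other bins, and use the items of $Q\setminus\{u_k,u_{k+1}\}$ to replace them, at most one for each seed. Since $|Q|\le2$, all these items can be used. They come after both seeds, so no load increases, and the loads fall by $\sigma-q$ in total. The total shortfall therefore grows by at most $\sigma-q$.

\item Insert the items of $P\setminus Q$ one at a time. Before each insertion, the $k-1$ bins hold at most $2k-3$ items, so one of them has at most one item. We insert the item there. By~\eqref{eq:D}, that bin has shortfall at least $s-y>\omega+\frac14$.
\end{enumerate}

Suppose first that no inserted item has calibrated value greater than the shortfall of its new bin. Then step 3 lowers the total shortfall by exactly $r$, and the overall drop is at least
\[
(s-q-r)-(\sigma-q)+r=s-\sigma>\omega .
\]

Otherwise, let $g$ be such an item. Its insertion lowers the total shortfall by more than $\omega+\frac14$, and $e(g)>\frac14$. The set $Q$ then has two items, both before $g$, so $q>\frac12$. By~\eqref{eq:D}, step 2 costs at most $\sigma-q<\frac14$. The overall drop again exceeds $\omega$.
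\end{proof}

\subsection{The Last Round}

\begin{lemma}\label{lem:goods}
If Algorithm~\ref{alg:goods} gets stuck, no remaining agent has a safe threshold.
\end{lemma}
\begin{proof}
Continue with the agent fixed above. By Lemmas~\ref{lem:after}--\ref{lem:D}, a certificate exists in the stuck round, in which exactly $2k$ items are solid. By the choice of $g^*$, the loose items have total calibrated value $\omega=e(W(2k+1,c-2))$. The agent rejects $D_{2k+1}$, which has no item after $g^*$, so $\sigma+\omega<\delta$.

If $k=1$, the only bin has load $\sigma$, so its shortfall exceeds $\omega$.

If $k\ge2$, the agent also rejects $A_{2k+1}$, whose last item is $g^*$. Hence $y+\omega<\delta$. By Lemma~\ref{lem:light}, some bin has shortfall at least $s-\max\{y,\sigma\}>\omega$.

In both cases the total shortfall exceeds the calibrated value of the loose items, a contradiction.
\end{proof}

\section{A $\frac43$-\MMS{} Algorithm for Chores}\label{sec:chores}

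For chores, $u_1$ is the most costly remaining item. Write $A_{\rm last}=A_{kc-c+2}$ and $E_{\rm last}=E_{kc-c+3}$, and note that $E_{2k+1}=A_{2k}$. Algorithm~\ref{alg:chores} goes through the list
\begin{equation}\label{eq:list}
A_2,\dots,A_{2k},\quad E_{2k+2},\dots,E_{\rm last},\quad A_{2k+1},\dots,A_{\rm last}.
\end{equation}
When $k=1$, the list contains only $A_2=A_{\rm last}=E_{\rm last}=U$.

\begin{algorithm}[h]
\caption{Chores}\label{alg:chores}
\begin{algorithmic}[1]
\While{$k\ge1$}
  \If{no remaining agent accepts any bundle in~\eqref{eq:list}}
    \State Stop: the run is stuck
  \Else
    \State Allocate the first bundle in~\eqref{eq:list} that some remaining agent accepts
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

Suppose, for contradiction, that the run gets stuck while an agent with a safe threshold remains. If her threshold were zero, all her costs would be zero and she would accept every bundle. So we may scale her cost function $v$ to make the threshold $1$.

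Call an item \emph{heavy} if it costs her more than $\frac13$, and \emph{light} otherwise. Let $h$ be the number of remaining heavy items. Initially $h\le2n$, since each bundle of her optimal partition has at most two of them.

\begin{observation}\label{obs:prev}
If the allocated bundle $B$ is $A_p$ with $p>2$, then the agent rejects $A_{p-1}$. If it is $E_p$ with $p>2k+1$, then she rejects $E_{p-1}$. In both cases $v(B)>\frac43-v(u_{p-1})$.
\end{observation}
\begin{proof}
The rejected bundle occurs earlier in~\eqref{eq:list}, and $u_{p-1}$ is its only item outside $B$.
\end{proof}

\subsection{Bad Rounds}

\begin{definition}
A round is \emph{bad} if one of the following holds at its start:
\begin{enumerate}
\item[(a)] $h=0$ and $v(U)>k$;
\item[(b)] $1\le h<2k$ and the agent rejects $A_{\rm last}$;
\item[(c)] $h=2k$ and the agent rejects $E_{\rm last}$.
\end{enumerate}
\end{definition}

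\begin{lemma}\label{lem:bad}
There is a bad round. Every round before the first bad round has $1\le h\le2k$.
\end{lemma}
\begin{proof}
Consider a round that is not bad and has $h\le2k$. We show that a bundle $B$ is allocated, and that $h\le2k$ holds again in the next round.

If $h=2k$, the agent accepts $E_{\rm last}$. So $B$ occurs no later than $E_{\rm last}$ in~\eqref{eq:list}, and it contains at least two heavy items. If $1\le h<2k$, she accepts $A_{\rm last}$, and $B$ contains the heavy item $u_1$. In both cases at most $2k-2$ heavy items are left.

If $h=0$, then $v(U)\le k$. The last $c-1$ items cost at most $v(U)/k\le1$, so she accepts $A_{\rm last}$. If $B=A_2$, then $v(B)\ge v(U)/k$. Otherwise $v(B)>1$ by Observation~\ref{obs:prev}. Thus $v(U\setminus B)\le k-1$, and the next round again has $h=0$ and is not bad.

Since the run gets stuck, some round is bad. The previous paragraph shows that no round before the first bad one has $h=0$.
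\end{proof}

\subsection{Calibration for Chores}

In the first bad round, choose the anchor $g^*$ as follows:
\[
g^*=u_1\ \text{in case (a)},\qquad g^*=u_{kc-c+2}\ \text{in case (b)},\qquad g^*=u_{kc-c+3}\ \text{in case (c)}.
\]
Since $kc-c+2\ge2k$, the anchor is light in all three cases. Put $\theta=v(g^*)\le\frac13$ and $s=1-c\theta$; here $s$ may be negative. Define
\[
e(g)=v(g)-\theta>0\ \ \text{for heavy }g,\qquad \rho(g)=\max\{\theta-v(g),0\}\ \ \text{for all }g,
\]
and extend both additively. Only items after $g^*$ can have $\rho(g)>0$.

\begin{definition}
A \emph{chore certificate} is a partition of the remaining heavy items into $k$ possibly empty bins $P_1,\dots,P_k$, with at most two items in each, such that
\[
\sum_{j=1}^k\max\{e(P_j)-s,0\}\le\rho(U).
\]
We call $e(P_j)$ the \emph{load} of $P_j$, and $\max\{e(P_j)-s,0\}$ its \emph{overflow}.
\end{definition}

\begin{lemma}\label{lem:chorecert}
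A chore certificate exists at the start of every round up to and including the first bad round.
\end{lemma}
\begin{proof}
Initially, take the heavy items of each bundle of the agent's optimal partition. Suppose such a bundle has heavy part $P$ and light part $L$. Since $v(P)+v(L)\le1$ and $|P|+|L|=c$,
\[
e(P)-s=v(P)+|L|\theta-1\le|L|\theta-v(L)\le\rho(L).
\]
As $\rho(L)\ge0$, summing over the bundles gives a chore certificate.

Now consider a round before the first bad one, in which a bundle $B$ is allocated. We have $k\ge2$, $1\le h\le2k$ and $g^*\notin B$. Put
\[
Z=\begin{cases}\{u_1\}&\text{if }h<2k,\\ \{u_1,u_{2k}\}&\text{if }h=2k.\end{cases}
\]

\paragraph{Making $Z$ a bin.}
If $h<2k$ and $u_1$ shares its bin with an item $z$, then some other bin has at most one item. Move $z$ there. If $h=2k$, every bin has two items. If $u_{2k}$ is not the partner of $u_1$, exchange it with that partner.

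In both operations, the two new loads have the same sum as the two old loads and lie between them, because $u_1$ has the largest value of $e$ and, when $h=2k$, $u_{2k}$ has the smallest. Overflow is a convex function of the load, so the total overflow does not increase.

\paragraph{Removing $B$.}
Delete the bin $Z$. If $h=2k$, the round is not bad, so $B$ contains $u_1$ and some $u_j$ with $2\le j\le2k$. If in that case $u_{2k}\notin B$, put $u_{2k}$ in the place of $u_j$. Then delete all other heavy items of $B$ from their bins.

We obtain a partition of the heavy items of $U\setminus B$ into $k-1$ bins, and the total overflow has dropped by at least $\max\{e(Z)-s,0\}$. It remains to show that $\rho(B)\le e(Z)-s$ whenever $\rho(B)>0$.

\paragraph{Bounding $\rho(B)$.}
Suppose $\rho(B)>0$. Then $B$ has an item after $g^*$, so by Observation~\ref{obs:side} its whole window lies after $g^*$. If $p$ is the index of $B$, then $u_{p-1}$ is $g^*$ or comes after it. Hence $u_{p-1}$ is light, $p>2$, and $v(u_{p-1})\le\theta$. We also have the identity
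\begin{equation}\label{eq:identity}
v(Z)+\sum_{g\in B\setminus Z}\min\{v(g),\theta\}=1+e(Z)-s-\rho(B),
\end{equation}
provided that $Z\subseteq B$. In each case below, we check this inclusion and show that the left side exceeds $1$.

\begin{itemize}
\item \textbf{$B=A_p$.} If $h=2k$, then $p\le2k$, since the agent accepts $E_{\rm last}$. This is impossible, because $u_{p-1}$ is light. So $h<2k$ and $Z=\{u_1\}$. The left side of~\eqref{eq:identity} equals $v(B)$, which exceeds $1$ by Observation~\ref{obs:prev}.

\item \textbf{$B=E_p$ with $p>2k+1$, and $h=2k$.} Here $Z$ is the seed set of $B$. Again the left side equals $v(B)>1$.

\item \textbf{$B=E_p$ with $p>2k+1$, and $h<2k$.} Here $Z=\{u_1\}$, the item $u_{2k}$ is light, and $\min\{v(u_{2k}),\theta\}\ge v(u_{p-1})$. So the left side is at least
\[
v(u_1)+v(u_{p-1})+v(W(p,c-3))=v(E_{p-1})-v(u_{2k})>\tfrac43-\tfrac13=1 .
\]
\end{itemize}
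Thus $\rho(B)<e(Z)-s$, as required.
\end{proof}

\begin{lemma}\label{lem:chores}
If Algorithm~\ref{alg:chores} gets stuck, no remaining agent has a safe threshold.
\end{lemma}
\begin{proof}
Continue with the agent fixed above. By Lemma~\ref{lem:chorecert}, the first bad round has a chore certificate.

In case (a), all bins are empty, so the total overflow is at least $k(c\theta-1)$. Since $g^*=u_1$, we have $\rho(U)=kc\theta-v(U)$. Hence $v(U)\le k$.

In case (b), let $L$ be the set of the last $c-1$ items. Then $\rho(U)=(c-1)\theta-v(L)$. The bin of $u_1$ has overflow at least $v(u_1)+(c-1)\theta-1$. Hence $v(A_{\rm last})\le1$.

In case (c), let $L$ be the set of the last $c-2$ items. Then $\rho(U)=(c-2)\theta-v(L)$. Every bin has two items, so the bin of $u_1$ has overflow at least $v(u_1)+v(u_{2k})+(c-2)\theta-1$. Hence $v(E_{\rm last})\le1$.

Each conclusion contradicts the assumption that the round is bad.
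\end{proof}

\section{Putting the Pieces Together}\label{sec:together}

\begin{proof}[Proof of Theorems~\ref{thm:goods} and~\ref{thm:chores}]
Apply Lemma~\ref{lem:ordered}, and run the appropriate algorithm with $\mu_i=\Psi_i$ for every agent. All thresholds are safe, so by Lemma~\ref{lem:goods} or Lemma~\ref{lem:chores} the run does not get stuck. Every agent therefore receives exactly $c$ items and accepts them. As $m=nc$, all items are allocated.
\end{proof}

Computing the shares is NP-hard. However, Lemmas~\ref{lem:goods} and~\ref{lem:chores} assume nothing about the thresholds of the other agents, so a stuck run tells us which thresholds to correct.

\begin{theorem}
For rational valuations and rational $\varepsilon\in(0,1)$, a $\frac34(1-\varepsilon)$-\MMS{} allocation of goods and a $\frac43(1+\varepsilon)$-\MMS{} allocation of chores, both respecting the cap, can be computed in time polynomial in the input size and $1/\varepsilon$.
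\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:ordered}. For goods, let $t_i=v_i(g_n)$. Then $t_i\le\Psi_i\le ct_i$, because $g_1,\dots,g_n$ can be put in different bundles, and every partition has a bundle that avoids $g_1,\dots,g_{n-1}$.

Start with $\mu_i=ct_i$. Whenever Algorithm~\ref{alg:goods} gets stuck, multiply the threshold of each remaining agent by $1-\varepsilon$ and restart. By Lemma~\ref{lem:goods}, these agents had $\mu_i>\Psi_i$. So $\mu_i\ge(1-\varepsilon)\Psi_i$ holds at all times.

For chores, let $t_i=v_i(g_1)$, so that again $t_i\le\Psi_i\le ct_i$. Start with $\mu_i=t_i$. Whenever Algorithm~\ref{alg:chores} gets stuck, multiply the threshold of each remaining agent by $1+\varepsilon$ and restart. By Lemma~\ref{lem:chores}, $\mu_i\le(1+\varepsilon)\Psi_i$ holds at all times.

In both cases, each threshold changes $O(\varepsilon^{-1}\log c)$ times, and it never changes if $t_i=0$. So some run succeeds after $O(n\varepsilon^{-1}\log c)$ restarts. A run has at most $2n$ rounds, each of which evaluates $O(nc)$ bundles for each agent. The successful run gives the stated guarantee.
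\end{proof}

We do not claim that $\frac34$ and $\frac43$ are optimal. In particular, it remains open whether the unconstrained guarantees $\frac79$ and $\frac{13}{11}$ can be achieved under a cap.

\begin{thebibliography}{99}
\bibitem{AG} H. Akrami and J. Garg. Breaking the 3/4 barrier for approximate maximin share. \emph{SODA}, 2024.
\bibitem{BK} S. Barman and S. K. Krishnamurthy. Approximation algorithms for maximin fair division. \emph{ACM Transactions on Economics and Computation}, 2020.
\bibitem{BB} A. Biswas and S. Barman. Fair division under cardinality constraints. \emph{IJCAI}, 2018.
\bibitem{BL} S. Bouveret and M. Lema\^itre. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. \emph{Autonomous Agents and Multi-Agent Systems}, 2016.
\bibitem{Bud} E. Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 2011.
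\bibitem{EG} T. Ezra and T. Garbuz. Improved impossibility bounds for maximin share allocations. arXiv:2609.15085, 2026.
\bibitem{FG} U. Feige and V. Grinberg. Approximate MMS allocations for large number of agents. arXiv:2611.33051, 2026.
\bibitem{GT} J. Garg and S. Taki. An improved approximation algorithm for maximin shares. \emph{Artificial Intelligence}, 2021.
\bibitem{GHSSY} M. Ghodsi, M. Hajiaghayi, M. Seddighin, S. Seddighin, and H. Yami. Fair allocation of indivisible goods: Improvements and generalizations. \emph{EC}, 2018.
\bibitem{HKSS} E. Heidari, A. Kaviani, M. Seddighin, and A. Shahrezaei. Improved maximin share guarantee for additive valuations. \emph{SODA}, 2026. arXiv:2510.10423.
\bibitem{HL} X. Huang and P. Lu. An algorithmic framework for approximating maximin share allocation of chores. \emph{EC}, 2021.
\bibitem{HS} X. Huang and E. Segal-Halevi. A reduction from chores allocation to job scheduling. \emph{EC}, 2023.
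\bibitem{HZ} X. Huang and S. Zhou. A strongly polynomial-time 7/9-approximation algorithm for maximin share allocations. arXiv:2511.13056, 2025, revised 2026.
\bibitem{Hum} H. Hummel. Maximin shares in hereditary set systems. \emph{ACM Transactions on Economics and Computation}, 2025.
\bibitem{HH} H. Hummel and M. L. Hetland. Maximin shares under cardinality constraints. \emph{EUMAS}, 2022.
\bibitem{KI} H. Kinoshita and A. Igarashi. Maximin shares with lower quotas. arXiv:2602.08966, 2026.
\bibitem{KPW} D. Kurokawa, A. D. Procaccia, and J. Wang. Fair enough: Guaranteeing approximate maximin shares. \emph{Journal of the ACM}, 2018.
\bibitem{LV} Z. Li and A. Vetta. The fair division of hereditary set systems. \emph{ACM Transactions on Economics and Computation}, 2021.
\bibitem{LLTWZ} Z. Lin, S. Liu, B. Tao, X. Wu, and Y. Zhang. $(1-\varepsilon)$-MMS allocations. arXiv:2611.33052, 2026.
\end{thebibliography}

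\end{document}
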